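# A short proof of the one-bubble-against-a-ring theorems for the Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia, Rago and Vaira studied solutions of the Brezis–Nirenberg problem in the unit ball of $\mathbb R^N$, $N\ge5$, with a positive bubble at the centre and $k$ negative bubbles on a regular polygon. We give a short, computer-free proof of their three main theorems, starting from the same standard Lyapunov–Schmidt reduction. The proof also shows that the nodal set reaches the boundary for every $k\ge2$, which they proved for $k\le6$ and left open in general.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge5$, and consider

$$-\Delta u=|u|^{\frac4{N-2}}u+\varepsilon u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B.\tag{1}$$

Put $m=\frac{N-2}2$, $2^*=\frac{2N}{N-2}$ and $\mu=\varepsilon^{1/(N-4)}$. Let $PU_{\delta,\xi}$ be the projection onto $H^1_0(B)$ of the bubble

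$$U_{\delta,\xi}(z)=\alpha_N\delta^m(\delta^2+|z-\xi|^2)^{-m},\qquad \alpha_N=(N(N-2))^{m/2}.$$

Fix $k\ge2$ and let $e_j=(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0,\dots,0)$. For $y=(r,d_0,d_1)\in\mathcal M=(0,1)\times(0,\infty)^2$ set

$$V_y=PU_{\mu d_0,0}-\sum_{j=0}^{k-1}PU_{\mu d_1,re_j}.$$

Let $\mathcal H_k\subset H^1_0(B)$ consist of the functions that are invariant under the rotation by $2\pi/k$ in $(z_1,z_2)$, even in $z_2$, and radial in $(z_3,\dots,z_N)$. Let $Z_y^\perp$ be the orthogonal complement in $\mathcal H_k$ of $\partial_rV_y,\partial_{d_0}V_y,\partial_{d_1}V_y$. Finally, let

$$\vartheta=\mu^{5/2}\ \ (N=5),\qquad \vartheta=\mu^4|\log\mu|^{2/3}\ \ (N=6),\qquad \vartheta=\mu^{(N+2)/2}\ \ (N\ge7).$$

A **ring family** is a family of solutions $u_\varepsilon=V_{y_\varepsilon}+\phi_\varepsilon$ of (1), indexed by a set of $\varepsilon>0$ accumulating at $0$, such that $y_\varepsilon$ stays in a compact subset of $\mathcal M$, $\phi_\varepsilon\in Z_{y_\varepsilon}^\perp$, and $\|\phi_\varepsilon\|_{H^1_0}=O(\vartheta)$.

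**Theorem.** Let $N\ge5$ and $k\ge2$.

- **(A)** If $N=5$, there is a ring family defined for all small $\varepsilon$. Its remainder is $O(\varepsilon^{5/2})$.
- **(B)** If $N\ge6$ and $k\le6$, there are two ring families $u_\varepsilon^-\ne u_\varepsilon^+$, defined for all small $\varepsilon$, with $r_\varepsilon^-<2^{-1/2}<r_\varepsilon^+$.
- **(C)** Every ring family satisfies $k(1-r_\varepsilon^2)<26$ for small $\varepsilon$. The same holds for every limit point of $r_\varepsilon$.
- **(D)** If $N\ge6$ and $k\ge130$, there is no ring family, even along a sequence $\varepsilon\to0$.
- **(E)** For every ring family and small $\varepsilon$, the outer normal derivative satisfies $\partial_\nu u_\varepsilon<0$ on $\partial B\cap\{z_1=z_2=0\}$ and $\partial_\nu u_\varepsilon>0$ at each $e_j$. The closure of $\{z\in B:u_\varepsilon(z)=0\}$ meets $\partial B$.

### Previous results

The configuration was found for $N=4$ in [8]. For $N\ge5$, the best known results are Theorems 1.1, 1.3 and 1.5 of Pistoia, Rago and Vaira [9]. They prove (A), (B), (C) for $N=5$ with constant $33$, (D) for $k\ge K_N$, and (E) for $k\le6$. I know of no other proof. The related papers [10, 11] treat other configurations and the slightly subcritical equation.

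### What is new

The Theorem contains those three theorems, and (E) answers the first question in open problem (3) of [9]. The main contribution is the simpler proof.

- A comparison with a ring whose bubbles do not interact with each other (Lemma 1), together with identity (4), gives the nodal inequalities for all $k$ in half a page. In [9] they require a chain of lemmas, a concavity computation, and numerical checks depending on $N$ and $k$.
- The sign condition behind (B) follows by completing one square, for all $N\ge6$ at once. In [9] there are three cases, and $N=7,8,9$ is computer-assisted.
- One application of the Poincaré–Miranda theorem replaces the degree computation.

I retain several ideas from [9]: the elimination of variables that leads to a scalar equation, the test radius $2^{-1/2}$, the power series with nonnegative coefficients, and localisation through the sign of the quantity called $w$ below. In their notation, our $x$ is $1/\sigma$ and our $f$ is a positive multiple of $g$. Reading the sign of $\partial_\nu u_\varepsilon$ from Poisson kernels follows [1, 9]. None of the results proved in [9] is assumed.

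### The standard reduction

Write $t=r^2$ and $a=1-t$; primes denote $d/dt$. Put

$$\omega=e^{2\pi i/k},\qquad c_j=|1-\omega^j|^2,\qquad q_j=|1-t\omega^j|^2=a^2+tc_j.$$

Up to a constant factor, the Green function of $B$ is

$$G(z,\xi)=|z-\xi|^{-2m}-(1-2z\cdot\xi+|z|^2|\xi|^2)^{-m}.$$

Define

$$\beta=G(0,re_0)=t^{-m}-1,\qquad \gamma_j=G(re_0,re_j)=(tc_j)^{-m}-q_j^{-m},\qquad \varphi=a^{-2m}-\sum_{j=1}^{k-1}\gamma_j,$$

$$\Psi=\tfrac12\left(d_0^{2m}+2k\beta\,d_0^md_1^m+k\varphi\,d_1^{2m}-d_0^2-kd_1^2\right).$$

Let $J_\varepsilon(u)=\frac12\int_B(|\nabla u|^2-\varepsilon u^2)-\frac1{2^*}\int_B|u|^{2^*}$. We use the general multi-bubble reduction of [2, 4, 6, 7], restricted to $\mathcal H_k$. It is also quoted without proof in [9], and it says nothing about whether $\Psi$ has critical points.

**Reduction.** *Fix a compact subset of $\mathcal M$ and any sufficiently large $C$. For small $\varepsilon$ and $y$ in this set, there is a unique $\phi_y\in Z_y^\perp$ with $\|\phi_y\|_{H^1_0}\le C\vartheta$ such that $J_\varepsilon'(V_y+\phi_y)$ vanishes on $Z_y^\perp$. It is $C^1$ in $y$. The function $V_y+\phi_y$ solves (1) if and only if $y$ is a critical point of $\widetilde J_\varepsilon(y)=J_\varepsilon(V_y+\phi_y)$. Moreover, for constants $A,c>0$ depending only on $N$,*

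$$\widetilde J_\varepsilon(r,cd_0,cd_1)=\mathrm{const}+A\mu^{N-2}\big(\Psi(r,d_0,d_1)+o(1)\big)\quad\text{in }C^1_{\rm loc}(\mathcal M).$$

The dilation by $c$ changes neither $r$ nor $d_0/d_1$, so we suppress it.

## 2. A scalar equation

Let $\ell=2/m$. Thus $\ell=\frac43$ if $N=5$, and $\ell\le1$ if $N\ge6$. Define functions of $t\in(0,1)$ by

$$x=-\frac{\varphi'}{2\beta'},\qquad w=\varphi+\beta x,\qquad f=x^{1-\ell}(x+k\beta)-w.$$

The first lemma says that the interactions $\gamma_j$ raise $x$ and lower $w$. In particular $x>0$, so $f$ is well defined.

**Lemma 1.** *We have*

$$x>x_0:=t^{m+1}a^{-2m-1},\qquad w\le w_0:=x_0\,(t^{-m-1}-1).$$

*Proof.* Both

$$x=\frac{\varphi'}{2|\beta'|}\qquad\text{and}\qquad w=\frac{\beta^3}{2|\beta'|}\Big(\frac{\varphi}{\beta^2}\Big)'$$

are linear in $\varphi$, and the term $a^{-2m}$ contributes $x_0$ and $w_0$. It therefore suffices to show that $\gamma_j'<0$ and that $\gamma_j/\beta^2$ increases with $t$.

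Write $t=e^{-2\tau}$ and $s=a^2/t=4\sinh^2\tau$. Then $t^m\beta^2=4\sinh^2(m\tau)$, so

$$\gamma_j=e^{2m\tau}\big(c_j^{-m}-(c_j+s)^{-m}\big),\qquad \frac{\gamma_j}{\beta^2}=\frac{c_j^{-m}-(c_j+s)^{-m}}{s}\left(\frac{\sinh\tau}{\sinh m\tau}\right)^2.$$

The first expression has positive derivative in $\tau$. In the second, both factors are positive and decrease with $\tau$: the first by convexity of $s\mapsto(c_j+s)^{-m}$, and the second because $m>1$ and $\tau\coth\tau$ is increasing. ∎

Next put

$$\Lambda=\sum_{j=1}^{k-1}c_j^{-m},\qquad h(t)=\sum_{j=0}^{k-1}q_j^{-m},\qquad p(t)=h+\frac{th'}m=\sum_{j=0}^{k-1}\frac{1-t^2}{|1-t\omega^j|^N}.$$

The last equality uses $q_j-tq_j'=1-t^2$. Write $(1-\zeta)^{-m}=\sum b_n\zeta^n$, where $b_n>0$. Summing over the roots of unity gives

$$h=k\sum_{n\equiv n'\ (\mathrm{mod}\ k)}b_nb_{n'}\,t^{n+n'}.$$

Hence $h$ and $p$ are increasing. Substituting $\varphi=h-\Lambda t^{-m}$ in the definitions of $x$ and $w$ gives

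$$x=\frac\Lambda2+\frac{t^{m+1}h'}{2m},\tag{2}$$

$$w=h+(1-t^m)\frac{th'}{2m}-(1+t^{-m})\frac\Lambda2,\tag{3}$$

and therefore

$$w=p-(1+t^{-m})\,x.\tag{4}$$

We also record that $c_1\le(2\pi/k)^2$, so

$$\Lambda\ge(k/2\pi)^{N-2}.\tag{5}$$

**Lemma 2.**

*(i) If the parameters of a ring family converge to $(r,d_0,d_1)$ along a sequence $\varepsilon\to0$, then $f(r^2)=0$ and $(d_0/d_1)^m=x(r^2)$.*

*(ii) If $t_1<t_2$ and $f(t_1)f(t_2)<0$, there is a ring family, defined for all small $\varepsilon$, with $t_1<r_\varepsilon^2<t_2$.*

*Proof.* Put $X=(d_0/d_1)^m$ and $\rho=d_1^{2-2m}/m$. Then $(t,X,\rho)\in(0,1)\times(0,\infty)^2$ are global coordinates on $\mathcal M$. Divide $\partial_t\Psi$, $\partial_{d_0}\Psi$, $\partial_{d_1}\Psi$ by the nonzero factors $k\beta'd_1^{2m}$, $d_0/\rho$, $kd_1/\rho$, respectively. The results are

$$E_1=X-x(t),\qquad E_2=X^{1-\ell}(X+k\beta)-\rho,\qquad E_3=\varphi+\beta X-\rho.$$

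On the curve $E_1=E_2=0$ we have $E_3=-f(t)$. By the Reduction, $V_y+\phi_y$ solves (1) exactly when three continuous functions $E_i^\varepsilon$ vanish at $y$, where $E_i^\varepsilon\to E_i$ locally uniformly.

For (i), uniqueness gives $\phi_\varepsilon=\phi_{y_\varepsilon}$. So $E_i^\varepsilon(y_\varepsilon)=0$, and we pass to the limit.

For (ii), note that $(t,E_1,E_2)$ are coordinates near the curve: $E_1$ determines $X$, and then $E_2$ determines $\rho$. Consider the box $[t_1,t_2]\times[-\eta,\eta]^2$ in these coordinates. For small $\eta$, each component of $(E_3,E_1,E_2)$ has strictly opposite signs on the corresponding pair of opposite faces. The same is then true of $(E_3^\varepsilon,E_1^\varepsilon,E_2^\varepsilon)$ for small $\varepsilon$. By the Poincaré–Miranda theorem [5], a continuous map with this property has a zero inside the box. ∎

## 3. Existence, localisation and nonexistence

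**Lemma 3.**

*(i) $f>0$ near $t=0$, and $ka<26$ at every zero of $f$.*

*(ii) If $N=5$, then $f<0$ near $t=1$.*

*(iii) If $N\ge6$, then $f>0$ on $[\frac45,1)$.*

*(iv) If $N\ge6$ and $k\le6$, then $f(\frac12)<0$.*

*Proof.* **(i)** Each function $t\mapsto|1-t\omega^j|$ is $1$-Lipschitz and at least $a$, so $h'\le2mh/a$. Also $1-t^m\le ma$. By (3),

$$w\le\tfrac N2\,h-\tfrac12(1+t^{-m})\Lambda.$$

Thus $w<0$, and hence $f>0$, near $t=0$.

At a zero of $f$ we have $w>0$, so $\Lambda<\frac N2h$. Sum the series $q_j^{-1}=(1-t^2)^{-1}\sum_{n\in\mathbb Z}t^{|n|}\omega^{jn}$ over $j$, and use $t^{-k}\ge1+ka$. This gives

$$h\le a^{2-2m}\sum_{j=0}^{k-1}q_j^{-1}=\frac{k\,a^{2-2m}}{1-t^2}\Big(1+\frac2{t^{-k}-1}\Big)\le a^{-2m}(ka+2).$$

With (5), we obtain

$$\frac{(ka/2\pi)^{N-2}}{ka+2}<\frac N2.$$

The left side increases with $ka$. The inequality fails at $ka=26$, since $(13/\pi)^{N-2}>14N$ for $N=5$ and hence, by induction, for all $N\ge5$.

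**(ii)** As $t\to1$, the functions $\gamma_j$ and $\gamma_j'$ stay bounded. So $x\sim a^{-4}$ and $x^{-1/3}(x+k\beta)\sim a^{-8/3}$, while $w>\varphi\sim a^{-3}$.

**(iii)** Here $x>x_0=(t/a)(t/a^2)^m\ge20^m$. Put $s=(5/4)^{m-2}$. Since $m\ge2$ and $(5/4)^3<2$,

$$x^{1-\ell}\ge20^{m-2}\ge s^2\ge2s-1\ge t^{-m-1}-1.$$

By Lemma 1, $x^{2-\ell}\ge w_0\ge w$. Hence $f>0$.

**(iv)** Put $M=2^m\ge4$ and $L=\frac76$. At $t=\frac12$ we have

$$\beta=M-1,\qquad x_0=M,\qquad q_j=\tfrac14(1+2c_j),\qquad q_j'=c_j-1.$$

Since $k\le6$, the numbers $c_1,\dots,c_{k-1}$ lie in $[1,4]$, and all but at most two of them are at least $3$. So $\Lambda\le2+\frac39=2L$. Moreover $q_j'\ge0$ for $j\ge1$, so (2) gives

$$x\le M+\Lambda/2\le M+L.$$

The term $j=0$ of $p(\frac12)$ is $3M^2$. For $j\ge1$, the $j$-th term is at least $c_j^{-m}$, because $c_j\ge q_j$ and $m\ge2$ give

$$\tfrac34\,q_j^{-m-1}c_j^m\ge\frac{3c_j^2}{4q_j^3}=\frac{48c_j^2}{(1+2c_j)^3}\ge1.$$

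For the last step, $(1+2c)^3/c^2=8c+12+6c^{-1}+c^{-2}$ is convex and is less than $48$ at $c=1$ and $c=4$. Thus $p\ge3M^2+\Lambda$, and (4) yields

$$w\ge3M^2+\Lambda-(M+1)(M+\Lambda/2)\ge2M^2-M-L(M-1).$$

Next, $M^\ell=4$, and $4/M\le\ell\le1$ because $2^m\ge2m\ge4$. Bernoulli's inequality gives

$$4x^{1-\ell}\le M(1+L/M)^{1-\ell}\le M+L(1-4/M).$$

Finally, $x+k\beta\le7M-6+L\le7M$. Combining these bounds,

$$\begin{aligned}4f(\tfrac12)&\le M(7M-6+L)+7L(M-4)-8M^2+4M+4L(M-1)\\&=-(M-6)^2-\tfrac43<0.\qquad∎\end{aligned}$$

**Proof of (A)–(D).** For $N=5$, the function $f$ changes sign by Lemma 3(i) and (ii). Lemma 2(ii) gives (A).

For $N\ge6$ and $k\le6$, the function $f$ is positive near $0$, negative at $\frac12$, and positive at $\frac45$. Lemma 2(ii) gives two families with $r_\varepsilon^-<2^{-1/2}<r_\varepsilon^+$. By Lemma 2(i), their radii stay away from $2^{-1/2}$. So the $L^{2^*}$ norm on $\{2^{-1/2}<|z|<1\}$ tends to zero for $u_\varepsilon^-$ and stays bounded away from zero for $u_\varepsilon^+$. The solutions are therefore distinct, which proves (B).

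Part (C) follows from Lemmas 2(i) and 3(i) by compactness.

If $N\ge6$, a zero of $f$ has $a>\frac15$ and $ka<26$, so $k<130$. Lemma 2(i) gives (D). ∎

## 4. The nodal set

**Lemma 4.** *Let $N\ge5$, $k\ge2$ and $\kappa=a(1+t)^{-m-1}$. If $f(t)=0$, then*

$$k\kappa<x(t)<p(\sqrt t).$$

*Proof.* Since $w>0$, identity (4) gives $x<p(t)\le p(\sqrt t)$.

For the lower bound, Lemma 1 gives $k\beta x^{1-\ell}<w\le w_0=x_0(\beta+a)/t$. Since $a\le1-t^m=t^m\beta$, it follows that

$$kt<(1+t^m)\,x_0\,x^{\ell-1}.\tag{6}$$

*Case $N\ge6$.* Here $\ell\le1$ and $x>x_0$, so $kt<(1+t^2)x_0^\ell$. If $t\le\frac13$, then $x_0\le(t/a^2)^m$, and

$$k<(1+t^2)\,\frac t{a^4}\le\frac{10}9\cdot\frac{27}{16}<2,$$

which is false. So $t>\frac13$, and

$$\big(x_0(1+t)^m\big)^\ell>k\,\frac t{1+t^2}\,(1+t)^2>k\cdot\frac3{10}\cdot\frac{16}9>\frac k2\ge1.$$

As $\ell\le1$, we get $x(1+t)^m>k/2>ka/(1+t)$. This is $x>k\kappa$.

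*Case $N=5$.* Now $x_0=t^{5/2}a^{-4}$, $\kappa=a(1+t)^{-5/2}$ and $\ell-1=\frac13$. Suppose that $x\le k\kappa$. Then

$$k\ge k^{14/15}\ge(x/\kappa)^{14/15}\ge x^{1/3}x_0^{3/5}\kappa^{-14/15}.$$

The exponent is chosen so that the powers of $t$ cancel in (6), which now gives

$$t<(1+t)\,x_0^{2/5}\kappa^{14/15}=t\,\big(a(1+t)^2\big)^{-2/3}.$$

Thus $(1-t)(1+t)^2<1$, that is, $t(1+t)>1$. In particular $a<\frac12$, and

$$k>x_0/\kappa=\big(t(1+t)\big)^{5/2}a^{-5}>32.$$

But then (2) and (5) give $x\ge\Lambda/2\ge k^3/(16\pi^3)>k>k\kappa$, a contradiction. ∎

**Proof of (E).** By compactness, it suffices to argue along a sequence $\varepsilon\to0$ on which $y_\varepsilon\to(r,d_0,d_1)$. By Lemma 2(i), $f(t)=0$ and $(d_0/d_1)^m=x(t)$ at $t=r^2$. We claim that

$$v_\varepsilon:=\frac{u_\varepsilon}{\alpha_N(\mu d_{1,\varepsilon})^m}\ \longrightarrow\ v:=x(t)\,G(\cdot,0)-\sum_{j=0}^{k-1}G(\cdot,re_j)$$

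in $C^1$ on a closed collar of $\partial B$. This is standard, and we recall the argument.

By the maximum principle, $\delta^{-m}PU_{\delta,\xi}\to\alpha_NG(\cdot,\xi)$ uniformly away from $\xi$, locally uniformly in $\xi\in B$. Since $\vartheta=o(\mu^m)$, we get $v_\varepsilon\to v$ in $L^{2^*}$ on a collar that avoids the peaks. There $-\Delta v_\varepsilon=W_\varepsilon v_\varepsilon$, with

$$W_\varepsilon=O(\mu^2)\,|v_\varepsilon|^{4/(N-2)}+\varepsilon\longrightarrow0\quad\text{in }L^{N/2}.$$

Apply the Brezis–Kato iteration [3]: test with $\chi^2|v_\varepsilon|^{q-2}v_\varepsilon$, where $\chi$ is a cutoff equal to $1$ near $\partial B$, and absorb the term containing $W_\varepsilon$ by Sobolev's inequality. This bounds $v_\varepsilon$ in every $L^q$, $q<\infty$, on a thinner collar. Hence $\Delta(v_\varepsilon-v)\to0$ there in every such $L^q$. Since $v_\varepsilon-v=0$ on $\partial B$, boundary $W^{2,q}$ estimates prove the claim.

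For $|z|=1$ we have $\partial_\nu G(z,\xi)=-(N-2)(1-|\xi|^2)|z-\xi|^{-N}$. So

$$\frac{\partial_\nu v(z)}{N-2}=\sum_{j=0}^{k-1}\frac{1-r^2}{|z-re_j|^N}-x(t).$$

This equals $k\kappa-x(t)$ when $z_1=z_2=0$, and $p(r)-x(t)$ at each $e_j$. By Lemma 4, the first value is negative and the second is positive. The $C^1$ convergence gives the stated signs of $\partial_\nu u_\varepsilon$.

Consequently, inside $B$, the solution $u_\varepsilon$ is positive near $\partial B\cap\{z_1=z_2=0\}$ and negative near each $e_j$. Every shell $\{1-\eta<|z|<1\}$ is connected, so it contains a zero of $u_\varepsilon$. Letting $\eta\to0$ shows that the closure of the interior zero set meets $\partial B$. ∎
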